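\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{{\Large\bf The phase diagram of the contact process\\ on dynamical random trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
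\maketitle

\begin{abstract}
We consider the contact process on a Bienaym\'e--Galton--Watson tree whose edges are repeatedly resampled, with a connection probability and an update speed that depend polynomially on the degrees. Cardona-Tob\'on, Ortgiese, Seiler and Sturm gave sufficient conditions for and against a subcritical phase in this model. We determine exactly when the critical values for weak and for strong survival are positive, for every supercritical offspring distribution and all values of the exponents. This proves a conjecture and solves an open problem of these authors, and it also covers the degree-penalised contact process. We further characterise when the infection can be made to die out at all infection rates. This second criterion disproves another of their conjectures, and it is complete apart from a moment assumption for very slow updates. On a general graph we show that bounded expected degrees imply a subcritical phase, whatever the update speeds.\\[0.5em]
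{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 05C80, 82C22}
\end{abstract}

\section{Introduction}

The contact process of Harris \cite{Harris} describes an infection in a population whose structure is given by a graph. Infected individuals recover at rate one and infect each neighbour at rate $\lambda$. On an infinite graph the infection may die out, survive \emph{weakly} by persisting somewhere, or survive \emph{strongly} by returning to its origin at arbitrarily late times; see \cite{Lig}.

When the degrees are unbounded, a subcritical phase need not exist, because vertices of large degree store the infection for a long time. On Bienaym\'e--Galton--Watson (BGW) trees this effect is understood. Building on Pemantle \cite{Pem}, Huang and Durrett \cite{HD} and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} showed that there is a subcritical phase if and only if the offspring distribution has an exponential moment. Bartha, Komj\'athy and Valesin \cite{BKV} studied a \emph{penalised} process in which edges at large degrees transmit more slowly.

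A second line of work lets the graph change in time. Jacob, Linker and M\"orters \cite{JLM} treat evolving finite scale-free networks. On dynamical percolation, Linker and Remenik \cite{LR} and Seiler and Sturm \cite{SS} found an \emph{immunisation} phase, where the infection dies out for every $\lambda$.

Cardona-Tob\'on, Ortgiese, Seiler and Sturm \cite{COSS} introduced a model with both features. An edge at a vertex of large degree $N$ is updated at a rate of order $N^\eta$ and is then open with probability of order $N^{-\alpha}$. On BGW trees they proved survival for all $\lambda>0$ when the offspring tail is heavier than a certain stretched exponential. Their extinction results do not use the offspring distribution and require $\eta\geq0$, which leaves large parts of the phase diagram undecided.

In this article we complete that diagram. Our first result (Theorem~\ref{thm:general}) bounds the extinction time on an arbitrary graph, uniformly in the update speeds. The second and main result (Theorem~\ref{thm:main}) gives necessary and sufficient conditions for each of the two critical values on a BGW tree to be positive. The third result (Theorem~\ref{thm:immun}) gives the corresponding criterion for immunisation, under an additional moment assumption when $\eta<-\alpha$.

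\section{Model dynamics}

Let $G=(V,E)$ be a connected locally finite graph with root $\rho$. Each edge $e$ has a \emph{connection probability} $p_e\in[0,1]$ and an \emph{update speed} $v_e$. The edges are updated independently, $e$ at rate $v_e$, and after an update $e$ is open with probability $p_e$. The set $\bfB_t$ of open edges is started in its stationary product law. Infected vertices recover at rate $1$ and transmit the infection across each open edge at rate $\lambda$. We write $\bfC_t$ for the infected set, start from $\bfC_0=\{\rho\}$, and put $\tau=\inf\{t:\bfC_t=\emptyset\}$. As in \cite{COSS}, the pair $(\bfC,\bfB)$ is called the \emph{contact process on a dynamical graph} (CPDG).

Our main case is a BGW tree $\cT$ with offspring variable $\zeta$, where $1<\IE[\zeta]\leq\infty$. A vertex $x$ has $\zeta_x$ children and degree $D_x$, and we write $D=\zeta+1$. An edge whose endpoints have degrees $n$ and $m$ has connection probability
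\begin{equation}\label{eq:p}
p(n,m)=1\wedge\kappa\big((n\wedge m)^\sigma(n\vee m)\big)^{-\alpha},\qquad \alpha\geq0,\quad\sigma\in[0,1],\quad\kappa>0.
\end{equation}
Its speed $v(n,m)$ is a symmetric monotone function. We assume that for some $\eta\in\IR$ and every $m$ there are $\nu_1,\nu_2>0$ with
\begin{equation}\label{eq:v}
\nu_1n^\eta\leq v(n,m)\leq\nu_2n^\eta\qquad\text{for all }n\geq m.
\end{equation}
For $\eta>0$, monotonicity gives $v(n,m)\geq\nu_1(n\vee m)^\eta$ with a single constant $\nu_1$. By the case $\eta=\infty$ we mean the penalised contact process, in which every edge transmits at the constant rate $\lambda p_e$.

The critical values for weak and strong survival are
\[
\lambda_1=\inf\{\lambda:\IP(\tau=\infty)>0\},\qquad
\lambda_2=\inf\{\lambda:\IP(\rho\in\bfC_t\text{ for arbitrarily large }t)>0\}.
\]
On $\cT$ the probability includes the randomness of the tree. For the CPDG these values agree with those of almost every infinite realisation of $\cT$ \cite[Lemma~5.2]{COSS}.

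\section{Main results}

The first theorem makes no assumption on the speeds, and the static case $v_e=0$ is allowed.

\begin{theorem}\label{thm:general}
For the CPDG on any graph $G$,
\begin{equation}\label{eq:treesum}
\IE[\tau]\leq\sum_{A}\prod_{e\in A}\lambda p_e,
\end{equation}
where $A$ runs over the finite subtrees of $G$ containing $\rho$. In particular, if $\sum_{e\ni x}p_e\leq K$ for all $x\in V$, then $\lambda_1\geq1/(\mathrm{e}K)$.
\end{theorem}

On BGW trees the behaviour is governed by the two exponents
\[
\gamma=\max\{1-2\alpha,\ 1-\alpha-2(\eta\vee0)\},\qquad\chi=1-\alpha(1+\sigma).
\]

\begin{theorem}\label{thm:main}
Consider the CPDG on $\cT$ with \eqref{eq:p} and \eqref{eq:v}, where $\eta\in\IR\cup\{\infty\}$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then
\[
\lambda_1>0\iff\lambda_2>0\iff\IE\big[e^{cD^\gamma}\big]<\infty\ \text{ for some }c>0.
\]
\item[(ii)] If $\gamma\leq0$, then $\lambda_2>0$, and
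\[
\lambda_1>0\iff\sup_{n\geq1}n^{\chi}\,\IP(\zeta\geq n)<\infty.
\]
\end{itemize}
\end{theorem}

The survival half of (i) is essentially known. It is \cite[Theorem~3.4(i)]{COSS} when $\gamma=1-\alpha-2(\eta\vee0)$. When $\gamma=1-2\alpha$ and $\IP(\zeta=0)=0$, it is \cite[Theorem~2.1]{BKV} and \cite[Proposition~3.5]{COSS}. The extinction half of (i) is new, also for the penalised process with $\alpha>0$. Of (ii), the paper \cite{COSS} proves extinction if $\eta\geq0$ and either $\alpha\geq1$ or $\alpha\sigma\geq1/2$. For the penalised process, \cite{BKV} treats $\sigma=1$, and $\sigma=0$ up to the borderline tails.

For immunisation we take $v(n,m)=\nu(n\vee m)^\eta$ with $\eta\in\IR$, and set
\[
\gamma_*=\max\{1-\alpha,\ 1-2\alpha+2\eta\},\qquad\chi_*=\chi+\eta,\qquad
\Gamma(n)=\begin{cases}n^{\gamma_*}&\text{if }\eta\leq\alpha,\\ n\log n&\text{if }\eta>\alpha.\end{cases}
\]
The relevant condition is
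\begin{equation}\label{eq:immun}
\IE\big[e^{c\Gamma(D)}\big]<\infty\ \text{ for some }c>0\qquad\text{and}\qquad\sup_{n\geq1}n^{\chi_*}\IP(\zeta\geq n)<\infty.
\end{equation}
If $\gamma_*>0$, the first requirement implies the second. If $\gamma_*\leq0$, the first one always holds.

\begin{theorem}\label{thm:immun}
Consider the CPDG on $\cT$ with \eqref{eq:p} and $v(n,m)=\nu(n\vee m)^\eta$.
\begin{itemize}
\item[(i)] If \eqref{eq:immun} fails, then $\lambda_1<\infty$ for all $\kappa,\nu>0$. If its first requirement fails, then also $\lambda_2<\infty$.
\item[(ii)] Suppose that \eqref{eq:immun} holds. If $\eta<-\alpha$, suppose also that $\IE[\zeta^{|\eta|-\alpha}]<\infty$. Then there is $\kappa_0>0$ such that $\lambda_1=\infty$ for all $\kappa\leq\kappa_0$ and $\nu\leq1$.
\end{itemize}
\end{theorem}

The extra moment in (ii) follows from \eqref{eq:immun} when $\alpha<1$. Part (i) extends \cite[Theorem~3.4(ii)]{COSS}, which corresponds to the exponent $1-\alpha$.

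\subsection{Heuristics for the evolving tree}

Let $x$ be infected and have $N$ neighbours of bounded degree. A recovery of $x$ is undone if a neighbour receives the infection before the recovery and returns it afterwards. For small $\lambda$, a given neighbour does so with probability of order
\[
\lambda^2\Big(p^2+\frac{p}{(1+v)^2}\Big).
\]
The first term accounts for two separate openings of the edge, and the second for one opening that is used twice. Hence $x$ should keep the infection for a time of about $\exp(c\lambda^2N^\gamma)$; compare \cite[Remark~3.6]{COSS}. For large $\lambda$ and $\eta\leq\alpha$ the probability is of order $(pv)^2+p$, which explains $\gamma_*$. If $\gamma\leq0$, single vertices do not store the infection, and it can survive only by escaping through vertices of large degree. A vertex of degree about $n$ infects roughly $\lambda n^\chi\IP(\zeta\approx n)$ children of similar degree.

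The difficulty in proving extinction is that the neighbours of $x$ carry subtrees with large degrees of their own. The recursion of \cite{BNNS} handles this by forbidding $x$ to recover while any descendant is infected. This yields the exponent $1-\alpha$, which is too large when $\alpha,\eta>0$. We let an excursion of the infection into a subtree block the recovery of $x$ only if it returns to $x$. The chance of a return is proportional to the length of the excursion, so we obtain a recursion for second moments.

\bigskip
\textbf{Outline of the article.} Section~\ref{sec:discussion} applies the results to the offspring distributions considered in \cite{COSS}. Section~\ref{sec:prelim} contains the graphical representation and three lemmas. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorems~\ref{thm:main} and~\ref{thm:immun} in Section~\ref{sec:tree}.

\section{Discussion}\label{sec:discussion}

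Both corollaries below are special cases of Theorems~\ref{thm:main} and~\ref{thm:immun}. Statements on immunisation refer to the speed $v(n,m)=\nu(n\vee m)^\eta$.

\subsection{Power law offspring distributions}

\begin{corollary}
Let $\IP(\zeta=N)\asymp N^{-b}$ with $b>1$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then $\lambda_1=\lambda_2=0$.
\item[(ii)] If $\gamma\leq0$ and $b<2-\alpha(1+\sigma)$, then $0=\lambda_1<\lambda_2$.
\item[(iii)] If $\gamma\leq0$ and $b\geq2-\alpha(1+\sigma)$, then $\lambda_1>0$.
\end{itemize}
\end{corollary}

\textbf{Comparison with the penalised contact process.} Conjecture~1 of \cite{COSS} states that for $\frac12<\alpha<1\wedge\frac1{2\sigma}$ and $\alpha+2\eta\geq1$, each $\lambda_i$ is positive exactly when it is positive for the penalised process. In this range $\gamma\leq0$ for both processes, and $\chi$ does not depend on $\eta$. So the conjecture holds, for every offspring distribution.

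\textbf{Slow updates.} The criterion of Theorem~\ref{thm:main} is the same for all $\eta\leq0$, as was also predicted in \cite{COSS}. In particular $\lambda_1>0$ if $\alpha\geq1$ and $\eta<0$. By Theorem~\ref{thm:general} this last statement is true on every graph.

\textbf{Immunisation.} Conjecture~2 of \cite{COSS} states that for $\alpha\geq1$ immunisation occurs once $\kappa$ and the speed constant are small. This is false for every $\eta>\alpha-\frac12$, for instance for $\alpha=\eta=1$. For $-\alpha\leq\eta\leq\alpha-\frac12$ it is true if and only if $b\geq2-\alpha(1+\sigma)+\eta$. For $\eta<-\alpha$ it is true if $b>1+|\eta|-\alpha$. The following case is not settled here.

\begin{problem}
Characterise immunisation when $\alpha\geq1$, $\eta<-\alpha$ and $\IE[\zeta^{|\eta|-\alpha}]=\infty$.
\end{problem}

\subsection{Stretched exponential offspring distributions}

\begin{corollary}
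Let $\IP(\zeta=N)\asymp\exp(-N^\beta)$ with $\beta\in(0,1)$. Then $\lambda_1>0$ if $\beta\geq\gamma$, and $\lambda_1=\lambda_2=0$ otherwise. Immunisation occurs for some $\kappa,\nu>0$ if and only if $\beta\geq\gamma_*$.
\end{corollary}

This answers Problem~3 of \cite{COSS} in the affirmative. Problem~4 of \cite{COSS} asks whether immunisation occurs when $\alpha\geq1-\beta$. It does so precisely when $\eta\leq\alpha-(1-\beta)/2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphical representation}

Every vertex carries a rate $1$ Poisson process of \emph{recovery marks}. Every edge carries a rate $v_e$ Poisson process of updates, with independent outcomes, and a rate $\lambda$ Poisson process of potential infection times. These processes are independent and defined on all of $\IR$. The potential infection times at which $e$ is open form the set $\Delta_e$ of \emph{transmission times}. For $\eta=\infty$, the set $\Delta_e$ is a Poisson process of rate $\lambda p_e$.

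An \emph{infection path} moves forward in time, avoids recovery marks, and makes finitely many jumps, each across an edge at a transmission time. We have $x\in\bfC_t$ if such a path leads from $(\rho,0)$ to $(x,t)$.

Restrict the construction to finite subgraphs increasing to $G$, keeping the values $p_e$ and $v_e$. Then $\bfC_t$ and $\tau$ are the increasing limits of their restrictions. For extinction it therefore suffices to bound $\IE[\tau]$ or $\int_0^\infty\IE|\bfC_t|\,dt$ uniformly over the restrictions. We will also use that an event $F$ which is preserved by deleting recovery marks satisfies
\begin{equation}\label{eq:delete}
\IP(F,\ x\text{ has no recovery mark in }I)\geq e^{-|I|}\,\IP(F).
\end{equation}

\subsection{Bounds on the transmission times}

The lower bound is due to Broman \cite{Broman}. The form below is derived in the proof of \cite[Proposition~3.3]{COSS}.

\begin{lemma}\label{lem:broman}
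There is a coupling in which $\Delta_e\cap[0,\infty)$ contains a Poisson process of rate
\[
r_e=\frac{\lambda v_ep_e}{\lambda+v_e}\geq\tfrac12\,p_e(\lambda\wedge v_e).
\]
\end{lemma}

For the upper bound we cover $\Delta_e$ by independent intervals, which we call \emph{contacts}.

\begin{lemma}\label{lem:contacts}
There is a coupling in which $\Delta_e\cap[0,\infty)$ is covered by closed intervals whose left endpoints form a Poisson process on $\IR$ of rate $a_e$, and whose lengths are independent copies of a variable $\ell$ with $\IP(\ell>t)=\vartheta_ee^{-v_et/2}$. With $g_e=a_e\IE[\ell]$ we have
\[
a_e\leq2\lambda p_e,\qquad g_e\leq8\lambda^2p_e/v_e^2.
\]
If $p_e\leq1/2$, then also $a_e\leq p_ev_e$ and $g_e\leq2p_e$.
\end{lemma}

\begin{proof}
We drop the index $e$. If $p>1/2$, take the potential infection times as contacts of length $0$. Now let $p\leq1/2$. The edge opens at rate $pv$ and closes at rate at least $v/2$. Consider a stationary $M/M/\infty$ queue with arrival rate $pv$ and service rate $v/2$. It is non-empty with probability $1-e^{-2p}\geq p$. So we can couple it with the edge in such a way that it is non-empty whenever the edge is open.

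Give each customer an independent rate $\lambda$ Poisson process during its service. The union of these processes dominates $\Delta$. Each customer with at least one point yields a contact, namely the convex hull of its points. A customer has a point with probability $\vartheta=\lambda/(\lambda+v/2)\leq1\wedge(2\lambda/v)$. By the lack of memory, $\IP(\ell>t)=\vartheta e^{-vt/2}$. Hence $a=pv\vartheta$ and $g=2p\vartheta^2$.
\end{proof}

For $\eta=\infty$ we take $r_e=a_e=\lambda p_e$ and $\vartheta_e=g_e=0$, and $v_e$ may be given any value.

\subsection{Renewal sequences}

Let $\xi$ take values in $\{1,2,\dots\}\cup\{\infty\}$. Let $u(j)$ be the probability that the renewal process with gaps distributed as $\xi$ has a renewal at $j$, so that $u(0)=1$. We call $\xi$ \emph{regular} if $u$ is non-increasing with a limit $u(\infty)>0$. For any non-increasing sequence we write $\Sigma(u)=\sum_{j\geq0}(u(j)-u(\infty))$.

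\begin{lemma}\label{lem:renewal}
Let $\xi$ be regular.
\begin{itemize}
\item[(i)] We have $\IE[\xi]=1/u(\infty)$ and $\Sigma(u)=\frac12u(\infty)^2\,\IE[\xi(\xi-1)]$.
\item[(ii)] The variable that equals $\xi$ with probability $q$, and $1$ otherwise, is regular.
\end{itemize}
\end{lemma}

\begin{proof}
With $H(z)=\sum_{j\geq0}\IP(\xi>j)z^j$, the renewal equation reads $(1-z)\sum_ju(j)z^j=1/H(z)$. Letting $z\uparrow1$ gives $u(\infty)=1/H(1)$ and then $\Sigma(u)=H'(1)/H(1)^2$. This is (i).

For (ii), write $1/H=1-F$, where $F(z)=\sum_{j\geq1}(u(j-1)-u(j))z^j$ has non-negative coefficients. For the new variable $H$ is replaced by $1-q+qH$, and
\[
\frac1{1-q+qH}=1-\frac{qF}{1-(1-q)F}.
\]
The last fraction has non-negative coefficients, so the new renewal sequence is non-increasing. Its limit is positive since the new variable has finite mean.
\end{proof}

\section{Proof in the general graph setting}\label{sec:general}

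The process in which a vertex recovers only after all its descendants, together with its reversibility on a static tree, comes from \cite{BNNS}; see \cite{KSV} for a recent extension to trees of cliques. We let the infection choose its own tree, and we freeze the edges of this tree.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $G$ is finite. Define a Markov chain on pairs $(A,B)$, where $A$ is either empty or a subtree rooted at $\rho$, and $B\subset E$ contains the edges of $A$. Its transitions are as follows.
\begin{itemize}
\item Edges outside $A$ are updated as in $\bfB$. Edges of $A$ are not updated.
\item An edge of $B$ with exactly one endpoint in $A$ is added to $A$, with its other endpoint, at rate $\lambda$.
\item A vertex of $A$ without children in $A$ is removed from $A$ at rate $1$.
\item The state $(\emptyset,B)$ jumps to $(\{\rho\},B)$ at rate $1$.
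\end{itemize}
Start the chain from $(\{\rho\},\bfB_0)$ and drive it by the graphical representation until the first time $\tau'$ at which $A$ is empty. Every transition preserves the inclusions $\bfB_t\subset B_t$ and $\bfC_t\subset V(A_t)$. Hence $\tau\leq\tau'$.

Let $\mu$ be the law of $\bfB_0$. The measure $\pi(A,B)=\lambda^{|E(A)|}\mu(B)$ satisfies detailed balance. Let $Q$ be the generator and let $h(A,B)$ be the mean of $\tau'$ from $(A,B)$. Then $Qh=-1$ on $\{A\neq\emptyset\}$, while $Qh(\emptyset,B)=h(\{\rho\},B)$. The identity $\pi(Qh)=0$ gives
\[
\IE[\tau']=\sum_B\mu(B)\,h(\{\rho\},B)=\pi(A\neq\emptyset)=\sum_{A\neq\emptyset}\prod_{e\in A}\lambda p_e.
\]
This is \eqref{eq:treesum}.

Let $Z_x^{(k)}$ be the same sum over subtrees rooted at $x$ of height at most $k$. Then $Z_x^{(0)}=1$ and
\begin{equation}\label{eq:Zrec}
Z_x^{(k+1)}\leq\prod_{y}\big(1+\lambda p_{\{x,y\}}Z_y^{(k)}\big),
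\end{equation}
where $y$ runs over the neighbours of $x$. If $\lambda K\leq1/\mathrm e$, induction gives $Z_x^{(k)}\leq\mathrm e$ for all $x$ and $k$. So $\IE[\tau]\leq\mathrm e$.
\end{proof}

\section{Proofs in the tree setting}\label{sec:tree}

Subsections~\ref{sec:linear}--\ref{sec:discretise} prove extinction when the speed grows with the degree. Subsection~\ref{sec:sessions} treats the remaining cases of immunisation, Subsection~\ref{sec:survival} proves survival, and Subsection~\ref{sec:final} collects the results.

The first three subsections use only the following bounds on the contacts. For every edge whose endpoints have degrees $n\leq m$,
\begin{equation}\label{eq:standing}
a_e\leq\eps\,n^{-\alpha_1}m^{-\alpha_2},\qquad g_e\leq\eps\,m^{-\alpha_3},\qquad v_e\geq\nu_1m^{\eta_0},
\end{equation}
where $\alpha_1,\alpha_2,\alpha_3\geq0$ and $\nu_1,\eta_0>0$. Put
\[
\bar\gamma=\max\{1-2\alpha_2,\,1-\alpha_3\},\qquad\bar\chi=1-\alpha_1-\alpha_2.
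\]

\begin{proposition}\label{prop:ext}
Assume \eqref{eq:standing}. The following statements hold for all $\eps$ below a positive threshold that depends only on the law of $\zeta$ and on $\alpha_1,\alpha_2,\alpha_3,\nu_1,\eta_0$.
\begin{itemize}
\item[(i)] If $\bar\gamma\leq0$, there is no strong survival. If also $\sup_nn^{\bar\chi}\IP(\zeta\geq n)<\infty$, the process dies out.
\item[(ii)] If $\bar\gamma>0$ and $\IE[e^{cD^{\bar\gamma}}]<\infty$ for some $c>0$, the process dies out.
\end{itemize}
\end{proposition}

\subsection{Counting infection paths}\label{sec:linear}

For the penalised process, extinction in this regime is proved in \cite{BKV} by comparison with a branching random walk. We make a similar first moment computation with chains of contacts.

\begin{lemma}\label{lem:green}
Consider the CPDG on a fixed tree with $v_e\geq\nu_1$ for all $e$. There is a constant $K=K(\nu_1)$ with the following property. If $\sum_{e\ni x}(4K^2a_e^2+Kg_e)\leq1/4$ for all $x$, then for every vertex $z$,
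\[
\int_0^\infty\IP(z\in\bfC_t)\,dt\leq2\prod_{e\in[\rho,z]}4Ka_e,
\]
where $[\rho,z]$ is the path from $\rho$ to $z$.
\end{lemma}

\begin{proof}
The length of a contact is either $0$ or exponential with mean at most $2/\nu_1$. So we can choose $K$ with
\[
a_e\IE[(1+\ell)^2]\leq Ka_e,\qquad a_e\IE[\ell(1+\ell)^2]\leq Kg_e.
\]

Suppose $z\in\bfC_t$. Take an infection path to $(z,t)$ with the fewest jumps, and assign to each jump a contact containing it. Put $t_0=0$. Given $t_{k-1}$, let $s_k$ be the time of the next jump, let $I_k$ be its contact, and let $t_k$ be the time of the last jump assigned to $I_k$. This produces distinct contacts $I_1,\dots,I_n$. Put $I_0=\{0\}$, $I_{n+1}=\{t\}$ and $s_{n+1}=t$. Let $x_k$ be the position of the path during $[t_k,s_{k+1})$, so that $x_0=\rho$ and $x_n=z$. Then:
\begin{itemize}
\item[(a)] $\max I_{k+1}\geq\min I_k$. The possibly empty gaps $(\max I_k,\min I_{k+1})$ are pairwise disjoint, and the $k$th gap contains no recovery mark of $x_k$.
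\item[(b)] Either $I_k$ is a contact of the edge $\{x_{k-1},x_k\}$, or $x_k=x_{k-1}$ and $I_k$ is a contact of an edge at $x_k$.
\item[(c)] If $x_k=x_{k-1}$, then $x_k$ has a recovery mark in $[s_k,t_k]\subset I_k$, since otherwise the path could have stayed at $x_k$. These marks are distinct for different $k$.
\end{itemize}

We bound the expected number of such chains by the multivariate Mecke formula \cite[Theorem~4.4]{LP}, applied to the contacts and to the marks in (c). Write $\ell_k$ for the length of $I_k$. Each mark contributes a factor $\ell_k$. The gaps are free of marks with probability $\prod_ke^{-(\min I_{k+1}-\max I_k)^+}$. Integrating over the position of $I_{k+1}$, subject to $\max I_{k+1}\geq\min I_k$, gives the factor $1+\ell_k+\ell_{k+1}$. For $k=n$ this is the integral over $t$. Since $\prod_{k=0}^n(1+\ell_k+\ell_{k+1})\leq\prod_{k=1}^n(1+\ell_k)^2$, we obtain
\[
\int_0^\infty\IP(z\in\bfC_t)\,dt\leq\sum_{n\geq0}P^n(\rho,z),
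\]
where $P(x,y)=Ka_{\{x,y\}}$ for neighbours $x,y$, $P(x,x)=K\sum_{e\ni x}g_e$, and the other entries vanish.

Let $W(x)=\prod_{e\in[x,z]}4Ka_e$. In $PW(x)$, the neighbour of $x$ in the direction of $z$ contributes $W(x)/4$. By assumption, the other terms contribute at most $W(x)/4$ in total. So $PW\leq W/2$. As $W(z)=1$, it follows that $P^n(\rho,z)\leq2^{-n}W(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}(i)]
Here $\alpha_2\geq1/2$ and $\alpha_3\geq1$. Hence $\sum_{e\ni x}a_e^2\leq\eps^2$ and $\sum_{e\ni x}g_e\leq\eps$, and Lemma~\ref{lem:green} applies to every realisation of $\cT$ when $\eps$ is small. By \eqref{eq:delete}, given $\cT$,
\[
\IP(\rho\in\bfC_t\text{ for some }t\in[k,k+1])\leq e^2\int_{k+1}^{k+2}\IP(\rho\in\bfC_t)\,dt.
\]
The right-hand side is summable in $k$. The Borel--Cantelli lemma rules out strong survival.

Now assume the tail condition. We claim that for some $\theta\geq0$ and $C<\infty$,
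\begin{equation}\label{eq:schur}
n\,\IE\big[(n\wedge D)^{-\alpha_1}(n\vee D)^{-\alpha_2}D^\theta\big]\leq Cn^\theta\qquad\text{for all }n\geq1.
\end{equation}
If $\bar\chi\leq0$, take $\theta=\alpha_2$. The left-hand side is then at most $n^{1-\alpha_1}\vee n^{1-\alpha_2}\leq n^{\alpha_2}$. If $\bar\chi>0$, then $\alpha_1<1/2\leq\alpha_2<1$, and we take $\theta\in(1-\alpha_2,1-\alpha_1)$. Since $\IP(D\geq2^j)\leq C2^{-j\bar\chi}$, the left-hand side is at most a constant times
\[
n^{1-\alpha_2}\sum_{j:\,2^j\leq n}2^{j(\theta-1+\alpha_2)}+n^{1-\alpha_1}\sum_{j:\,2^{j+1}>n}2^{j(\theta-1+\alpha_1)}\leq Cn^\theta.
\]
This proves the claim.

A vertex of degree $n$ has at most $n$ children, whose degrees are independent copies of $D$. By \eqref{eq:schur}, the sum of $\prod_{e\in[\rho,z]}4Ka_e$ over the vertices $z$ of generation $k$ has mean at most $(4KC\eps)^kD_\rho^\theta$ given $D_\rho$. For small $\eps$ this is summable in $k$. Thus $\int_0^\infty\IE[\,|\bfC_t|\mid\cT]\,dt<\infty$ almost surely.
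\end{proof}

\subsection{A second moment recursion in discrete time}\label{sec:discrete}

Fix a finite rooted tree and numbers $q_x,\delta_x\in(0,1]$. For every \emph{slot} $k\in\{0,1,\dots\}$ take independent Bernoulli variables $R_x(k)$ with parameter $\delta_x$, and $\omega_y(k)$ with parameter $q_x$ for each child $y$ of $x$. Let $\cR$ be the set of pairs that can be reached from $(\rho,0)$ by the following steps:
\begin{itemize}
\item from $(x,k)$ to $(x,k+1)$, if $R_x(k)=0$;
\item between $(x,k)$ and $(y,k)$ in either direction, if $y$ is a child of $x$ and $\omega_y(k)=1$.
\end{itemize}

\begin{proposition}\label{prop:discrete}
Define numbers $Y_x$, starting at the leaves, by
\begin{equation}\label{eq:Yrec}
Y_x=\delta_x^{-2}\bigg(3\prod_y(1+6q_x^2Y_y)+4q_x\sum_yY_y\prod_{y'\neq y}(1+6q_x^2Y_{y'})\bigg),
\end{equation}
where $y$ and $y'$ run over the children of $x$. Then $\IE|\cR|\leq Y_\rho$.
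\end{proposition}

Two features of \eqref{eq:Yrec} matter. The products involve only $q_x^2$, and the right-hand side is affine in each $Y_y$.

\begin{proof}
\textbf{The exploration.} We explore $\cR$ by a sequence of \emph{queries} of the variables above. The first query of a variable returns its true value. Every later query of it returns a fresh independent copy. Thus, given all earlier answers, each answer is a Bernoulli variable with the parameter of the variable queried.

We define an \emph{episode} of $x$ by induction from the leaves. It occupies a random number $\xi_x$ of consecutive slots, and we put $m_x=\IE[\xi_x^2]$. A child $y$ of $x$ is \emph{light} if $q_x^2m_y\leq1/2$, and \emph{heavy} otherwise. An episode of $x$ launched at slot $s$ performs the following steps for $k=s,s+1,\dots$.
\begin{enumerate}
\item Consider each child $y$ in turn. Skip $y$ if it is heavy and an episode of $y$ launched by the present episode occupies slot $k$. Otherwise query $\omega_y(k)$. If the answer is $1$, launch an episode of $y$ at slot $k$ and run it to its end.
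\item Every episode of a heavy child is called \emph{binding}. For an episode of a light child $y$ just launched at $k$, query $\omega_y(k')$ for all slots $k'>k$ that it occupies. It is binding if one of these answers is $1$.
\item Query $R_x(k)$. Stop if the answer is $1$ and no binding episode launched by the present episode occupies slot $k+1$. The episode then occupies the slots $s,\dots,k$.
\end{enumerate}
All slots of a binding episode are occupied by the episode that launched it. The law of an episode, shifted to slot $0$, does not depend on earlier answers. We will see below that episodes end almost surely.

Launch an episode of $\rho$ at slot $0$. Call $(x,k)$ occupied if some episode of $x$ occupies $k$. We claim that every element of $\cR$ is occupied. Suppose first that $(x,k)$ is occupied and $R_x(k)=0$. The first episode to query $R_x(k)$ received the answer $0$, so it occupies $k+1$.

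Next suppose that $y$ is a child of $x$, that $\omega_y(k)=1$, and that one of $(x,k)$ and $(y,k)$ is occupied. If $\omega_y(k)$ was never queried, then $y$ is heavy and $(y,k)$ is occupied, so $(x,k)$ is occupied as well. Otherwise the first query returned $1$. If it was made in step~1, an episode of $y$ was launched at $k$. If it was made in step~2, a binding episode of $y$ occupies $k$. In both cases both pairs are occupied, and the claim follows.

Let $M_x$ be the expected total length of an episode of $x$ and of all episodes descending from it. The claim gives $\IE|\cR|\leq M_\rho$. We show by induction that $\xi_x$ is regular and that $m_x,M_x\leq Y_x$. Write $q=q_x$ and $\delta=\delta_x$.

\textbf{Renewal structure.} Launch an episode of $x$ at slot $1$ and let it run forever, ignoring the instruction to stop. The slots at which it would have stopped form a renewal process with gaps distributed as $\xi_x$. Let $u_y(j)$ be the probability that no binding episode of $y$ launched in the slots $1,\dots,j$ occupies slot $j+1$. Different children behave independently, so the renewal sequence is
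\begin{equation}\label{eq:product}
u(j)=\delta\prod_yu_y(j),\qquad j\geq1.
\end{equation}
We show that each $u_y$ is non-increasing, and that $Z_y=1/u_y(\infty)$ satisfies
\begin{equation}\label{eq:branch}
Z_y^2\leq1+6q^2m_y,\qquad Z_y^2\,\Sigma(u_y)\leq2qm_y.
\end{equation}

\emph{Light children.} Here $u_y(j)=\prod_{i=1}^j(1-b_i)$ with $b_i=q\,\IP(\xi_y>i,\text{ binding})$. Given $\xi_y$, an episode is binding with probability at most $q(\xi_y-1)$. Therefore
\[
\sum_ib_i\leq q^2m_y\leq\tfrac12,\qquad\Sigma(u_y)\leq\sum_iib_i\leq\tfrac12qm_y.
\]
It follows that $Z_y\leq1+2q^2m_y\leq2$, and \eqref{eq:branch} holds.

\emph{Heavy children.} Here $u_y$ is the renewal sequence of the variable that equals $\xi_y$ with probability $q$ and $1$ otherwise. By Lemma~\ref{lem:renewal} it is non-increasing, and
\[
Z_y=1+q(\IE[\xi_y]-1),\qquad Z_y^2\,\Sigma(u_y)=\tfrac12q\,\IE[\xi_y(\xi_y-1)].
\]
Since $2q^2m_y>1$, we get $Z_y^2\leq2+2q^2m_y\leq1+4q^2m_y$. Again \eqref{eq:branch} holds.

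\textbf{The recursion.} By \eqref{eq:product}, $\xi_x$ is regular, $\IE[\xi_x]=\delta^{-1}\prod_yZ_y$ and $\Sigma(u)\leq1+\sum_y\Sigma(u_y)$. Lemma~\ref{lem:renewal}(i) gives
\[
m_x=\IE[\xi_x]+2\,\IE[\xi_x]^2\,\Sigma(u)\leq\delta^{-2}\Big(\prod_yZ_y^2\Big)\Big(3+2\sum_y\Sigma(u_y)\Big).
\]
With \eqref{eq:branch} and the induction hypothesis, this is at most $Y_x$.

In the process that runs forever, the long-run number of launches of $y$ per slot is $q$ if $y$ is light and $q/Z_y$ if $y$ is heavy. In both cases it is at most $2q/Z_y$. By the renewal--reward theorem, one episode of $x$ launches at most $2q\IE[\xi_x]/Z_y$ episodes of $y$ on average. Wald's identity now gives
\[
M_x\leq\delta^{-1}\prod_yZ_y+2q\delta^{-1}\sum_yM_y\prod_{y'\neq y}Z_{y'}\leq Y_x.\qedhere
\]
\end{proof}

\subsection{From the evolving tree to the discrete model}\label{sec:discretise}

The next lemma removes the dependence in time. A contact that links two slots has probability of order $g$, and we pay for it with independent variables of parameter of order $\sqrt g$. The proof uses the sprinkling idea of Liggett, Schonmann and Stacey \cite{LSS}.

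\begin{lemma}\label{lem:sprinkle}
Consider an edge with parameters $a,g,v$. Let $T\geq2$, $w\in(0,1]$ and $h\in(0,1/7]$ satisfy
\begin{equation}\label{eq:sprinkle}
aT\leq h,\qquad aw\leq h^2,\qquad g\leq h^2,\qquad e^{-vT/4}\leq h/2.
\end{equation}
Let $X(k)$ indicate that a contact meets $J_k=[kT-w,(k+1)T]$. Then $(X(k))_{k\geq0}$ is stochastically dominated by independent Bernoulli variables with parameter $7h$.
\end{lemma}

\begin{proof}
For a finite interval $I$ of non-negative integers, let $E_I$ be the event that some contact meets exactly those $J_k$, $k\geq0$, with $k\in I$. These events are independent. Let $X'(k)$ be the maximum of $X(k)$ and an independent Bernoulli variable with parameter $h$.

Fix $k$, an interval $I\ni k$, and a possible value $f$ of $(X'(i))_{i<k}$. Put $j=|I\cap[0,k)|$, and let $F$ be the event that $X'(i)=f(i)$ for all $i<k$ outside $I$. The event $E_I$ is compatible with $f$ only if $f=1$ on $I\cap[0,k)$. In that case $f$ occurs with probability at least $h^j\IP(F)$, because of the added variables. It occurs together with $E_I$ with probability at most $\IP(E_I)\IP(F)$. Hence $\IP(E_I\mid f)\leq h^{-j}\IP(E_I)$, and
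\[
\IP(X'(k)=1\mid f)\leq h+\sum_{j\geq0}h^{-j}n_j,
\]
where $n_j$ is the expected number of contacts that meet both $J_{k-j}$ and $J_k$.

We have $n_0=a(T+w)+g\leq3h$ and $n_1=aw+g\leq2h^2$. For $j\geq2$ such a contact contains a given interval of length at least $(j-1)T/2$. So $n_j\leq ge^{-v(j-1)T/4}\leq h^2(h/2)^{j-1}$. The conditional probability is therefore at most $7h$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}(ii)]
Note that $0<\bar\gamma\leq1$. Fix $\eps'\in(0,1]$, to be chosen below. For a vertex $x$ put $n=\zeta_x+1$ and
\[
q_x=\eps'n^{(\bar\gamma-1)/2},\qquad w_x=1/n,\qquad\delta_x=\tfrac12(1-e^{-w_x})\geq\frac1{4n}.
\]
If $x$ has a child, then $D_x\geq n/2$. By \eqref{eq:standing}, each edge $e$ from $x$ to a child satisfies
\[
a_e\leq2\eps n^{(\bar\gamma-1)/2},\qquad g_e\leq2\eps n^{\bar\gamma-1},\qquad v_e\geq\nu_1(n/2)^{\eta_0}.
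\]
Also $w_x\leq n^{\bar\gamma-1}$. Choose first $T$ large and then $\eps$ small, both depending on $\eps'$ but not on $n$. Then \eqref{eq:sprinkle} holds for all these edges with $w=w_x$ and $h=q_x/14$.

\textbf{The coupling.} Restrict to finitely many generations and condition on the tree. Let $X_y(k)$ be the indicators of Lemma~\ref{lem:sprinkle} for the edge from $y$ to its parent $x$. By the lemma we can arrange that
\[
X_y(k)\leq\omega_y(k)\,\omega'_y(k),
\]
where the $\omega_y(k)$ and $\omega'_y(k)$ are independent Bernoulli variables with parameters $q_x$ and $1/2$, independent of the recovery marks. We give the root such variables $\omega'_\rho(k)$ as well. Set $R_x(k)=1$ if $\omega'_x(k)=0$ and $x$ has a recovery mark in $[(k+1)T-w_x,(k+1)T]$. The variables $\omega$ and $R$ then have the law required in Subsection~\ref{sec:discrete}.

We claim that $(x,k)\in\cR$ whenever $x$ is infected at some time in $[kT,(k+1)T]$. During this interval the infection crosses only edges with $\omega_y(k)=1$. By induction on $k$, it thus suffices to show that $x\in\bfC_{(k+1)T}$ and $(x,k)\in\cR$ imply $(x,k+1)\in\cR$.

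This is clear if $R_x(k)=0$. If $R_x(k)=1$, then $x$ has been reinfected during $[(k+1)T-w_x,(k+1)T]$. The infection did not come from the parent of $x$, because $\omega'_x(k)=0$. So it came from a child $y$, and $X_y(k)=X_y(k+1)=1$. This gives $\omega_y(k)=\omega_y(k+1)=1$ and $R_y(k)=0$. Hence $(x,k+1)$ is reached through $(y,k)$ and $(y,k+1)$.

By the claim and Proposition~\ref{prop:discrete},
\[
\int_0^\infty\IE[\,|\bfC_t|\mid\cT]\,dt\leq TY_\rho.
\]

\textbf{Averaging over the tree.} Let $y_j$ be the mean of $Y_\rho$ for the tree cut at generation $j$. The variables $Y_y$ of the children of $\rho$ are independent copies of the same quantity for $j-1$, and they are independent of $\zeta_\rho$. Hence $y_0\leq48\,\IE[D^2]$, and by \eqref{eq:Yrec},
\[
y_{j+1}\leq\IE\Big[16D^2\,(3+4\eps'Dy_j)\exp\big(6\eps'^2y_jD^{\bar\gamma}\big)\Big].
\]
Put $y^*=64\,\IE[D^2]$. With $y^*$ in place of $y_j$, the right-hand side tends to $48\,\IE[D^2]$ as $\eps'\to0$, by dominated convergence. Choose $\eps'$ so that it is at most $y^*$. Then $y_j\leq y^*$ for all $j$, and the process dies out.
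\end{proof}

\subsection{Immunisation for slow and for very fast updates}\label{sec:sessions}

For $\eta\leq0$ and for $\eta>\alpha$, a first moment recursion suffices. As in \cite{LR}, we look for time intervals during which edges stay closed. Here each vertex has its own time scale.

\begin{lemma}\label{lem:sessions}
Consider the CPDG on a finite rooted tree with $p_e\leq1/4$ for all $e$. Let $T_x>0$ satisfy $v_eT_x\leq1$ for each edge $e=\{x,y\}$ from $x$ to a child $y$, and put $w_e=\min\{1,T_y,1/v_e\}$. Define
\[
s_x=\prod_y\Big(1+100\,p_e\,\frac{1/v_e+T_y}{w_eT_x}\,s_y\Big),
\]
where $y$ runs over the children of $x$. Then $\IE[\tau]\leq(1+T_\rho)s_\rho$ for every $\lambda$.
\end{lemma}

\begin{proof}
We define \emph{sessions} by induction from the leaves. A session of $x$ consists of consecutive slots of length $T_x$. In each slot, each child $y$ is either \emph{free} or \emph{engaged}. The session ends with the first slot in which all children are free.

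In a slot not covered by an earlier engagement of $y$, we perform an \emph{entry test}, which is positive whenever $e=\{x,y\}$ is open at some time in the slot. If the test is negative, $y$ is free in this slot. If it is positive, $y$ is engaged from the start of the slot, and from that time on we run \emph{rounds}. Each round consists of $\lceil3/(v_eT_y)\rceil$ consecutive sessions of $y$.

After a round ending at time $t$ we perform an \emph{exit test}. It can be positive only if $y$ has a recovery mark in $[t-w_e,t]$, and $e$ is closed from $t-w_e$ to the end of the slot of $x$ in which the round ended. If it is positive, the engagement ends with that slot. Otherwise a new round starts at time $t$.

The tests of an edge inspect successive time intervals. Before an entry test, the edge is either uninspected or closed at the end of the last inspected interval. Given all earlier tests, it is therefore open somewhere in the slot with probability at most $p_e+p_ev_eT_x\leq2p_e$.

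A round lasts at least $3/v_e$. So the interval inspected by an exit test begins at least $1/v_e$ after the previous one ended, and its length is at most $2/v_e$. Given all earlier tests, the required event has probability at least
\[
(1-e^{-1})(1-p_e)\,e^{-2p_e}\,(1-e^{-w_e})\geq w_e/8.
\]
With additional independent randomness we make the two tests positive with conditional probabilities exactly $2p_e$ and $w_e/8$. The outcomes are then independent, and the lengths of the sessions of a vertex are independent and identically distributed.

Suppose that all strict descendants of $x$ are healthy at the start of a session of $x$. We claim that the same holds at its end. By induction it holds for the sessions of a child $y$. At a positive exit test, all edges at $y$ are closed during $[t-w_e,t]$ and $y$ recovers. So the whole subtree of $y$ is healthy when the engagement ends. It stays healthy while $y$ is free, and the claim follows.

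Next we show by induction that a session of $x$ has at most $s_x$ slots on average. The number $N_y$ of slots in an engagement of $y$ satisfies
\[
\IE[N_y]\leq1+\frac8{w_e}\cdot\frac{(3/v_e+T_y)s_y}{T_x}\leq25\,\frac{1/v_e+T_y}{w_eT_x}\,s_y.
\]
Run sessions of $x$ one after another. The probability that $y$ is free in the $j$th slot converges to $(1-2p_e)/(1-2p_e+2p_e\IE[N_y])$, and different children are independent. By the renewal theorem, the mean number of slots in a session is at most $\prod_y(1+4p_e\IE[N_y])\leq s_x$.

Finally, run sessions of $\rho$ until $\rho$ has a recovery mark in the last slot of a session. The infection is then extinct. Thus $\IE[\tau]\leq T_\rho s_\rho/(1-e^{-T_\rho})\leq(1+T_\rho)s_\rho$.
\end{proof}

\begin{proposition}\label{prop:sessions}
Theorem~\ref{thm:immun}(ii) holds for $\nu=1$ if $\eta\leq0$ or $\eta>\alpha$.
\end{proposition}

\begin{proof}
Let $\kappa\leq1/4$. We apply Lemma~\ref{lem:sessions} to finitely many generations of $\cT$.

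Let $\eta\leq0$. Take $T_x=D_x^{|\eta|}$ and put $\theta=(|\eta|-\alpha)^+$. Then $w_e=1$, $T_y\leq1/v_e$ and $p_e/(v_eT_x)\leq\kappa D_x^{-\alpha}D_y^\theta$. Hence
\[
s_x\leq\prod_y\big(1+200\kappa D_x^{-\alpha}D_y^\theta s_y\big).
\]
Let $z_j=\IE[D_x^\theta s_x]$ for a vertex $x\neq\rho$ with $j$ generations below it. Then $z_0=\IE[D^\theta]$ and
\[
z_{j+1}\leq\IE\big[D^\theta\exp(200\kappa z_jD^{1-\alpha})\big].
\]
Since $\gamma_*=1-\alpha$, our assumptions give $\IE[D^\theta e^{cD^{1-\alpha}}]<\infty$ for some $c>0$. For small $\kappa$, dominated convergence and induction yield $z_j\leq2\,\IE[D^\theta]$ for all $j$. So $\IE[\tau\mid D_\rho]<\infty$ for every $\lambda$.

Let $\eta>\alpha$. Take $T_x=(D_x^*)^{-\eta}$, where $D_x^*$ is the largest degree among $x$ and its children in the restricted tree. Then $w_e\geq T_xT_y$ and $1/v_e+T_y\leq2$. So $\tilde s_x=s_x/T_x$ satisfies
\[
\tilde s_x\leq(D_x^*)^{3\eta D_x}\prod_y(1+200\kappa\tilde s_y).
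\]
Let $\theta\in(0,1)$ and $f(n)=n^{3\eta\theta n}$. As $D_x\leq D_x^*$, we get
\[
\tilde s_x^{\,\theta}\leq f(D_x)\prod_yf(D_y)\big(1+(200\kappa\tilde s_y)^\theta\big).
\]
With $z_j=\IE[f(D_x)\tilde s_x^{\,\theta}]$ for $x$ as before, we have $z_0\leq\IE[f(D)^2]$ and
\[
z_{j+1}\leq\IE\Big[f(D)^2\big(\IE[f(D)]+(200\kappa)^\theta z_j\big)^D\Big].
\]
By \eqref{eq:immun} we can choose $\theta$ so that $z^*=\IE[f(D)^2(\IE[f(D)]+1)^D]$ is finite. If $(200\kappa)^\theta z^*\leq1$, then $z_j\leq z^*$ for all $j$. By monotone convergence, $\IE[\tau\mid\cT]^\theta$ has finite mean given $D_\rho$, for every $\lambda$.
\end{proof}

\subsection{Survival on a chain of stars}\label{sec:survival}

Passing the infection between stars is the strategy of \cite{Pem,HD,BKV,COSS}. The version below covers all our cases at once, and it allows $\lambda$ to depend on the size of the stars.

Fix $L$ with $\mu_L=\IE[\zeta;\,\zeta<L]>1$ and put $\phi=\IP(\zeta<L)$. A vertex $x$ is \emph{small} if $\zeta_x<L$. An \emph{$N$-edge} joins a vertex of degree $N$ or $N+1$ to a small vertex. The constants $c,C$ below do not depend on $N$.

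\begin{proposition}\label{prop:stars}
Let $N\to\infty$ along a sequence. Let $\lambda,w,h$ depend on $N$, where $\lambda\geq c$, $1/w$ is an integer of size at most $N^C$, and
\begin{equation}\label{eq:hlarge}
\frac{h}{\log N-\log\IP(\zeta=N)}\to\infty.
\end{equation}
Suppose that for every $N$-edge $e$ with small endpoint $y$, and all Borel sets $F\subset[0,w]$ and $F'\subset[w,2w]$ of measure at least $w/8$,
\begin{equation}\label{eq:echo}
\IP\big(\Delta_e\text{ meets }F\text{ and }F',\ y\text{ has no recovery mark in }[0,2w]\big)\geq1-e^{-h/N}.
\end{equation}
Then for large $N$ the process survives strongly with positive probability.
\end{proposition}

\begin{proof}
\textbf{Finding the stars.} A \emph{star} is a vertex with exactly $N$ children such that at least $\phi N/2$ of the first $N-1$ children are small. These small children are its \emph{leaves}. For large $N$, a vertex is a star with probability $\pi\geq\IP(\zeta=N)/2$. Let $d$ be minimal with $\mu_L^{d-1}\pi>1$. Then $d\geq2$, and $d=o(h)$ by \eqref{eq:hlarge}.

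The \emph{successors} of a star $x$ are the stars $d$ generations below $x$ that are reached through the last child of $x$ and through small vertices only. Successors form a branching process with mean $\mu_L^{d-1}\pi>1$. With positive probability, $\rho$ is a star and has two successors with infinite lines of descent. Fix such a tree. It contains distinct stars $(x_i)_{i\in\mathbb Z}$ with $x_0=\rho$, where consecutive stars are joined by paths of length $d$ through small vertices. These paths contain no leaves.

\textbf{Survival in a star.} Put $H=\phi h/2$ and $M=\lfloor H/4\rfloor$. Divide time into \emph{windows} of length $w$, and each window into $M$ equal \emph{cells}. A star $x$ is \emph{lit} in a window if it is infected throughout at least $M/2$ of its cells. Window $k$ is \emph{stable} for $x$ if the following two conditions hold.
\begin{itemize}
\item[(a)] Let $F$ and $F'$ be any unions of at least $M/8$ cells of the windows $k$ and $k+1$ respectively. Then some leaf has no recovery mark in these two windows, and its edge to $x$ has transmission times in both $F$ and $F'$.
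\item[(b)] The star $x$ has at most $M/16$ recovery marks in window $k+1$.
\end{itemize}
By \eqref{eq:echo}, independence of the leaves and a union bound, a window is unstable with probability at most
\[
4^Me^{-H}+6e^{-M/16}\leq8e^{-H/64}.
\]

Suppose that $x$ is lit in a stable window $k$. Apply (a) with $F$ the union of the cells throughout which $x$ is infected. It shows that fewer than $M/8$ cells of window $k+1$ contain no time at which $x$ is infected. Now $x$ is infected throughout a cell if the preceding cell contains such a time and neither cell contains a recovery mark of $x$. By (b), this fails for at most $1+M/8+M/8\leq M/2$ cells of window $k+1$. So $x$ is lit in window $k+1$.

\textbf{Transmission to the next star.} Let $z_0,\dots,z_d$ be the path between two consecutive stars, in either direction. On its edges we use only the Poisson processes of Lemma~\ref{lem:broman}. Their rates are at least $c$ between small vertices and at least $N^{-C}$ on the two $N$-edges.

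There is a \emph{crossing} at the integer time $t$ if each $z_i$ has no recovery mark in $[t+i,t+i+2]$, and each edge $\{z_{i-1},z_i\}$ has a Poisson point in $[t+i,t+i+1]$. If $z_0$ is lit in a window within $[t,t+1]$, a crossing makes $z_d$ infected throughout $[t+d+1,t+d+2]$. A crossing has probability at least $c^dN^{-C}=e^{-o(H)}$, and crossings in disjoint time intervals are independent.

\textbf{Comparison with oriented percolation.} Divide time into \emph{blocks} of length $S=\lceil e^{H/128}\rceil$. Call $(i,j)$ \emph{good} if
\begin{itemize}
\item all windows of block $j$ are stable for $x_{i-1}$, $x_i$ and $x_{i+1}$;
\item all edges from these stars to their leaves are updated during block $j-1$ (this is omitted for $\eta=\infty$);
\item block $j$ contains a crossing from $x_i$ to $x_{i-1}$ and one from $x_i$ to $x_{i+1}$.
\end{itemize}
The probability that $(i,j)$ is not good is at most
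\[
\frac{24S}{w}\,e^{-H/64}+3N\exp(-SN^{-C})+2\exp\Big(-\Big\lfloor\frac S{d+2}\Big\rfloor e^{-o(H)}\Big),
\]
which tends to $0$ by \eqref{eq:hlarge}. Because of the second condition, the event depends only on the Poisson processes in the blocks $j-1,j,j+1$ at these three stars and on the two paths. So the field of good sites has a bounded range of dependence. If $(i,j)$ is good and $x_i$ is lit in the first window of block $j$, then $x_{i-1}$ and $x_{i+1}$ are lit in the first window of block $j+1$.

A field with bounded range of dependence and marginals close to $1$ dominates a product measure with density close to $1$ \cite{LSS}. In oriented site percolation of high density, the probability that $(0,0)$ is connected to $(0,2j)$ is bounded away from zero \cite[Theorem~B24]{Lig}. So for large $N$, with positive probability, paths of good sites lead from $(0,0)$ to $(0,2j)$ for infinitely many $j$. By \eqref{eq:delete} we may also require that $\rho$ has no recovery mark in $[0,1]$, so that it is lit in the first window. Then $\rho$ is infected at arbitrarily late times.
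\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:immun}}\label{sec:final}

We record two ways to verify \eqref{eq:echo}. Taking $w=1$ and using Lemma~\ref{lem:broman}, the probability in \eqref{eq:echo} is at least
\begin{equation}\label{eq:twice}
e^{-2}\big(1-e^{-r_e/8}\big)^2.
\end{equation}
Alternatively, let $\bar v\asymp N^\eta$ be the largest speed of an $N$-edge and take $1/w=\lceil1+\bar v\rceil$. Requiring that $e$ is open at time $0$ and not updated in $[0,2w]$ gives the lower bound
\begin{equation}\label{eq:once}
e^{-2}p_e\big(1-e^{-\lambda w/8}\big)^2.
\end{equation}
We also use the following observation. Let $\Phi(n)$ be a positive power of $n$ or $n\log n$. If $\IE[e^{c\Phi(D)}]=\infty$ for all $c>0$, then $-\log\IP(\zeta=N)=o(\Phi(N))$ along a sequence. Along it, \eqref{eq:hlarge} holds for every $h\geq c\Phi(N)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
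\textbf{Extinction for $\eta\leq0$.} Here $\gamma=1-\alpha$. Assume that $\IE[e^{cD^{1-\alpha}}]<\infty$ for some $c>0$, which is automatic if $\gamma\leq0$. Restrict the sums $Z_x^{(k)}$ to subtrees of descendants of $x$, so that \eqref{eq:Zrec} holds with $y$ running over the children. Since $p_e\leq\kappa D_x^{-\alpha}$, their means $z_k$ at a vertex $x\neq\rho$ satisfy
\[
z_0=1,\qquad z_{k+1}\leq\IE\big[\exp(\lambda\kappa z_kD^{1-\alpha})\big].
\]
For small $\lambda$ this gives $z_k\leq2$ for all $k$. By Theorem~\ref{thm:general}, $\IE[\tau\mid D_\rho]<\infty$, so $\lambda_1>0$.

\textbf{Extinction for $\eta>0$.} By Lemma~\ref{lem:contacts}, the bounds \eqref{eq:standing} hold with
\[
(\alpha_1,\alpha_2,\alpha_3)=(\alpha\sigma,\ \alpha,\ \alpha+2\eta)
\]
and with $\eps\to0$ as $\lambda\to0$. For $\eta=\infty$ we take $\alpha_3=2\alpha$ instead. Then $\bar\gamma=\gamma$ and $\bar\chi=\chi$. Proposition~\ref{prop:ext} gives all the claimed positivity statements.

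\textbf{Survival for $\gamma>0$.} Suppose that $\IE[e^{cD^\gamma}]=\infty$ for all $c>0$, and fix $\lambda>0$. If $\gamma=1-\alpha-2(\eta\vee0)$, then \eqref{eq:once} gives \eqref{eq:echo} with $h=cN^\gamma$. Otherwise $\gamma=1-2\alpha$ and $\eta>0$. Then $r_e\geq cN^{-\alpha}$, and \eqref{eq:twice} gives the same conclusion. By Proposition~\ref{prop:stars}, $\lambda_1=\lambda_2=0$.

\textbf{Survival for $\gamma\leq0$.} Suppose that $\sup_nn^\chi\IP(\zeta\geq n)=\infty$. Then $\chi>0$, so $\alpha<1$ and $\eta>0$. Put $\pi_n=\IP(n\leq\zeta<2n)$. Summing over dyadic blocks shows that $\sup_nn^\chi\pi_n=\infty$.

Fix $\lambda>0$ and keep only the vertices $x$ with $n\leq\zeta_x<2n$. By Lemma~\ref{lem:broman}, each edge between them carries a Poisson process of transmission times with rate $r=cn^{\chi-1}\leq1$, where $c$ does not depend on $n$. When such a vertex is infected, declare as its offspring those of its first $n$ children that are kept and receive a Poisson point before its next recovery mark. This defines a branching process with mean
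\[
n\pi_n\,\frac r{1+r}\geq\tfrac12cn^\chi\pi_n,
\]
which exceeds $1$ for a suitable $n$. With positive probability, the infection restricted to a subgraph of bounded degree then reaches infinitely many vertices. This cannot happen in finite time, so $\tau=\infty$. Hence $\lambda_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immun}]
(i) Suppose that the first requirement in \eqref{eq:immun} fails, so that $\gamma_*>0$. Take $\lambda=1+\bar v$. Then $r_e\geq cN^{\eta-\alpha}$ on all $N$-edges.

If $\eta\leq\alpha$, then \eqref{eq:twice} gives \eqref{eq:echo} with $h=cN^{1-2\alpha+2\eta}$, and \eqref{eq:once} gives it with $h=cN^{1-\alpha}$. If $\eta>\alpha$, take $1/w=\lceil N^{(\eta-\alpha)/2}\rceil$. For large $N$, the event in \eqref{eq:echo} fails with probability at most
\[
2w+2e^{-r_ew/8}\leq3N^{-(\eta-\alpha)/2},
\]
so we may take $h=cN\log N$. In all cases we obtain $h=c\Gamma(N)$, and Proposition~\ref{prop:stars} gives $\lambda_2<\infty$.

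Now suppose that only the second requirement fails. Then $\gamma_*\leq0$, and hence $0<\chi_*\leq1/2$ and $\eta>0$. For $\lambda=\nu(2n)^\eta$, the edges between vertices with $n\leq\zeta_x<2n$ have $r_e\geq cn^{\chi_*-1}$. The branching process from the previous proof is supercritical for a suitable $n$. So $\lambda_1<\infty$.

(ii) Let $\nu\leq1$. Speeding up time by the factor $1/\nu$ gives the process with speed constant $1$, infection rate $\lambda/\nu$ and recovery rate $1/\nu\geq1$. It is dominated by the same process with recovery rate $1$. So it suffices to treat $\nu=1$.

The cases $\eta\leq0$ and $\eta>\alpha$ are Proposition~\ref{prop:sessions}. Let $0<\eta\leq\alpha$ and $\kappa\leq1/2$. By Lemma~\ref{lem:contacts}, the bounds \eqref{eq:standing} hold for every $\lambda$ with
\[
(\alpha_1,\alpha_2,\alpha_3)=(\alpha\sigma,\ \alpha-\eta,\ \alpha),\qquad\eps=2\kappa.
\]
Then $\bar\gamma=\gamma_*$ and $\bar\chi=\chi_*$. By Proposition~\ref{prop:ext}, for small $\kappa$ the process dies out for every $\lambda$.
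\end{proof}

\end{document}
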